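\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage[boxed]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lin}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\Tour}{\mathrm{Tour}}
\newcommand{\Qscr}{\mathcal{Q}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\tr}{\triangle\{s,t\}}

\title{The Salesman's Paths from Arbitrary Trees:\\ A Short Proof of the $3/2+1/34$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\DontPrintSemicolon
\SetAlCapSkip{8pt}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Seb\H{o} and van Zuylen that a solution to the metric $s-t$ path TSP of cost at most $3/2+1/34=26/17$ times the optimum of the subtour elimination LP can be found in strongly polynomial time.

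Earlier proofs rest on the theorem of Gottschalk and Vygen, which decomposes the LP solution into specially layered spanning trees. Ours works with any convex combination of spanning trees. The new step is a greedy procedure that repairs the narrow cuts once, for all trees at the same time, and tells us which tree edges to delete. The analysis then reduces to the inequality $(1+a)^2\ge 4a$.

The proof applies unchanged to $T$-tours, where it lowers the approximation ratio and the bound on the integrality gap from $11/7$ to $26/17$. A separate last section proves the bound for the original choice of trees as well.
\end{abstract}

\section{Introduction}\label{sec:i}

An instance of the metric Traveling Salesman Problem (TSP) consists of a set $V$ of $n$ cities and a nonnegative cost function $c$ on $\binom V2$ that obeys the triangle inequality. One asks for a cheapest Hamiltonian circuit. Christofides~\cite{Chr} and Serdyukov~\cite{Ser} obtained the ratio $3/2$ by taking a cheapest spanning tree and adding a cheapest set of edges that makes all degrees even, a step known as \emph{parity correction}. Wolsey~\cite{Wol} showed that this guarantee also holds with respect to the standard linear relaxation.

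In the \emph{$s-t$ path TSP} two cities $s\ne t$ are specified, and one asks for a cheapest Hamiltonian path between them. Writing $\delta(U)$ for the set of edges with exactly one end in $U$, its \emph{subtour elimination LP} is
\[
\begin{array}{lll}
\text{Min} & c(x) & \\[2pt]
\text{subject to:} & x(\delta(\{u\}))=2-|\{u\}\cap\{s,t\}| & \text{for all } u\in V,\\[2pt]
 & x(\delta(U))\ge 1 & \text{if } |U\cap\{s,t\}|=1,\\[2pt]
 & x(\delta(U))\ge 2 & \text{for all other } \emptyset\ne U\subsetneq V,\\[2pt]
 & x\ge 0. &
\end{array}
\]
Let $x^*$ be an optimal solution and $\lin:=c(x^*)$. The \emph{integrality gap} is the supremum, over all instances, of the cost of a cheapest Hamiltonian $s-t$ path divided by $\lin$. It is at least $3/2$, and equality is conjectured.

\medskip
Hoogeveen~\cite{Hoo} proved the ratio $5/3$ for the path version of Christofides' algorithm. An, Kleinberg and Shmoys~\cite{AKS} reached $(1+\sqrt5)/2$ with the \emph{best-of-many} algorithm, which writes $x^*$ as a convex combination of spanning trees and corrects the parity of each of them. Seb\H{o}~\cite{Seb} sharpened the analysis to $8/5$. Vygen~\cite{Vyg}, and then Gottschalk and Vygen~\cite{GV}, gained more by choosing the convex combination with care. Extending a result of Gao~\cite{Gao}, the latter authors showed that the trees can be arranged in layers so that every cut $Q$ with $x^*(Q)<2$ is crossed just once by each tree in the first $2-x^*(Q)$ fraction. Schalekamp, Seb\H{o}, Traub and van Zuylen~\cite{SSTvZ} later derived this theorem from matroid partition.

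Seb\H{o} and van Zuylen~\cite{SvZ} obtained $3/2+1/34$ with their Best-of-Many With Deletion (BOMD) algorithm. It removes from the layered trees the edges that are alone in such cuts, corrects parity, and reconnects the result if necessary. By weighting the layers unequally, Traub and Vygen~\cite{TV} and Zhong~\cite{Zho} refined the bound to $1.5284$ and $1.5273$. All three analyses depend on the Gottschalk--Vygen theorem. Dynamic programming gives the ratio $3/2$ with respect to the optimal path~\cite{TV32,Zen}, but does not bound the integrality gap.

The layered decomposition does not exist for the more general $T$-tour problem~\cite{GV}. There, Traub~\cite{Tra} applied deletion to an arbitrary convex combination and obtained $11/7$. Her paper and~\cite{SvZ} are the closest to the present one.

\medskip
In this paper we prove the bound $3/2+1/34$, with a strongly polynomial algorithm, from an arbitrary convex combination. The obstacle, pointed out in~\cite{Tra}, is that an edge used to repair the parity of one cut may cross other cuts whose tree edges have been deleted, and this makes reconnection expensive. The layers serve to exclude such crossings. We allow the crossings, and restrict the deletions instead. A single greedy pass produces one repair vector for all trees, and we delete only in certain cuts that this vector repairs \emph{exactly}. In such a cut, an edge brought in for another cut replaces repair that would have been needed anyway.

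The ideas of deleting edges and anticipating the reconnection cost, and the constant $17$, come from~\cite{SvZ}. Mixing $x^*$ with a tree for parity correction comes from~\cite{AKS}. Lemma~\ref{lem:rec} is due to~\cite{SvZ}, and to~\cite{Tra} for arbitrary trees; we replace the transportation problem in its proof by a remark on minimum spanning trees. The greedy repair and the deletion rule are new.

Sections~\ref{sec:prelim}--\ref{sec:analysis} contain the whole proof. They use no Gao-trees, layers, matroid partition or flows, and not even the chain structure of the small cuts. This is why they also give $26/17$ for $T$-tours. Our algorithm differs from BOMD in its choice of trees and deleted edges, so in Section~\ref{sec:layers} we add a self-contained proof of the bound for BOMD exactly as stated in~\cite{SvZ}. Nothing else depends on that section.

\section{Preliminaries}\label{sec:prelim}

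We work in the graph $G=(V,E)$, where $E$ is the support of $x^*$. Edges and (multi)sets of edges are identified with their incidence vectors, and $a(b):=\sum_{e}a(e)b(e)$ for vectors $a,b$. A \emph{cut} is a set $\delta(U)$ with $\emptyset\ne U\subsetneq V$. For $F\subseteq E$, let $T_F$ be the set of nodes of odd degree in $F$. A \emph{$T$-join} is a set $J$ with $T_J=T$. An \emph{$\{s,t\}$-tour} is a connected spanning multigraph whose odd-degree nodes are $s$ and $t$. Shortcutting an Eulerian trail turns it into a Hamiltonian $s-t$ path of no greater cost, so it is enough to find a cheap $\{s,t\}$-tour.

We use two classical theorems.
\begin{itemize}
\item (Edmonds~\cite{Edm}.) If $x\ge0$, $x(E)=n-1$ and $x(E[A])\le|A|-1$ for all nonempty $A\subseteq V$, where $E[A]$ is the set of edges inside $A$, then $x$ is a convex combination of spanning trees.
\item (Edmonds and Johnson~\cite{EJ}.) If $|T|$ is even, $y\ge0$, and $y(\delta(U))\ge1$ whenever $|U\cap T|$ is odd, then for all costs $w\ge0$ some $T$-join $J$ has $w(J)\le w(y)$.
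\end{itemize}
Summing the degree constraints over a set $A$ gives
\begin{equation}\label{eq:deg}
x^*(E[A])=|A|-\tfrac12\bigl(x^*(\delta(A))+|A\cap\{s,t\}|\bigr),
\end{equation}
so Edmonds' theorem applies to $x^*$. Fix any convex combination $x^*=\sum_{S\in\Sscr}\lambda_SS$ of spanning trees.

The \emph{deficit} of a cut $Q$ is $z(Q):=2-x^*(Q)$, and $Q$ is \emph{narrow} if $z(Q)>0$. Narrow cuts separate $s$ from $t$. Since $|U\cap T_F|$ and $|F\cap\delta(U)|$ have the same parity, every $F\subseteq E$ and every narrow cut $\delta(U)$ satisfy
\begin{equation}\label{eq:par}
|U\cap(T_F\tr)|\text{ is odd}\iff|F\cap\delta(U)|\text{ is even}.
\end{equation}

For an edge $f$ of a spanning tree $S$, the \emph{fundamental cut} $C_f$ is the cut between the two components of $S\setminus\{f\}$. A cut $Q$ is \emph{lonely} in $S$ if $|S\cap Q|=1$, that is, if it is a fundamental cut of $S$.

\begin{lemma}[\cite{AKS}]\label{lem:lonely}
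The trees of $\Sscr$ in which a cut $Q$ is lonely have total coefficient at least $z(Q)$.
\end{lemma}
\begin{proof}
If $p$ is this total, then $x^*(Q)\ge p+2(1-p)=2-p$.
\end{proof}

\section{The Best-of-Many-with-Selective-Deletion Algorithm}\label{sec:alg}

The algorithm first computes a vector $v\ge0$, the \emph{supplement}, such that
\begin{equation}\label{eq:cover}
8x^*(Q)+v(Q)\ge15\qquad\text{for every cut }Q.
\end{equation}
Only narrow cuts can violate this. Sort $E$ by nondecreasing cost, breaking ties in a fixed way, and call the earliest edge of a cut its \emph{first edge}. Start with $v=0$ and scan the edges \emph{from last to first}. When $e$ is scanned, give $v(e)$ the least nonnegative value for which (\ref{eq:cover}) holds for all narrow cuts whose first edge is $e$. If this value is positive, one of these cuts now satisfies (\ref{eq:cover}) with equality. Choose one, denote it by $Q_e$, and call $e$ a \emph{key edge}. Let $K$ be the set of key edges.

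\begin{lemma}\label{lem:greedy}
The final vector $v$ satisfies \emph{(\ref{eq:cover})}. For $e\in K$ the cuts $Q_e$ are distinct, $e$ is a cheapest edge of $Q_e$, and
\[
v(Q_e)=8z(Q_e)-1.
\]
\end{lemma}
\begin{proof}
The first edge of a cut is the last of its edges to be scanned, so $v(Q)$ never changes after that step. This gives (\ref{eq:cover}), and also $v(Q_e)=15-8x^*(Q_e)=8z(Q_e)-1$. The other two assertions hold because $e$ is the first edge of $Q_e$.
\end{proof}

Next we recall from~\cite{SvZ} how a tree is turned into a tour. Let $S$ be a spanning tree of $G$, let $D\subseteq S$ be a set of edges whose fundamental cuts are narrow, and put $F:=S\setminus D$. For $e\in E$, let $P_e$ be the path of $S$ between the ends of $e$. Thus $f\in P_e$ if and only if $e\in C_f$. Define
\[
\mu(e):=\max_{f\in D\cap P_e}c(f),\qquad r(e):=2c(D\cap P_e)-2\mu(e),
\]
where the maximum over the empty set is $0$. Note that $r\ge0$, and that $r$ vanishes on $S$. Let $J$ be a $T_F\tr$-join minimizing $c+r$, and let $R\subseteq E$ be a cheapest set for which $(V,F+J+R)$ is connected. Then
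\[
\Tour(S,D):=F+J+2R
\]
is an $\{s,t\}$-tour. Algorithm~\ref{alg} applies this construction, deleting only in the cuts $Q_e$.

\begin{algorithm}[ht]
\caption{Best-of-Many with Selective Deletion}\label{alg}
Compute $x^*$ and any convex combination $x^*=\sum_{S\in\Sscr}\lambda_SS$ of spanning trees.\;
Compute the supplement $v$, the key edges $K$, and the cuts $Q_e$ $(e\in K)$.\;
\For{$S\in\Sscr$}{
Let $K_S:=\{e\in K: Q_e\text{ is lonely in }S\}$.\;
For $e\in K_S$ let $f_e$ be the edge of $S$ in $Q_e$, and let $D_S:=\{f_e:e\in K_S\}$.\;
Compute $\Tour(S,D_S)$.\;
}
Return the cheapest of these tours.\;
\end{algorithm}

The running time is strongly polynomial. This is standard for solving the LP (\cite{FT}, \cite[Section~58.5]{Sch}), for decomposing $x^*$ into polynomially many trees (\cite{Cun}, \cite[Chapter~51]{Sch}), and for finding the joins and the sets $R$~\cite{Sch}. By Lemma~\ref{lem:lonely}, every narrow cut is a fundamental cut of some tree of $\Sscr$. So the narrow cuts can be listed by inspecting $(n-1)|\Sscr|$ candidates, and the scan is strongly polynomial too.

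\section{Analysis}\label{sec:analysis}

In Sections~\ref{sec:parity} and~\ref{sec:rec} we bound the cost of one tour. There $S,D,F,J,R$ are as in the definition of $\Tour(S,D)$, and $v$ may be any nonnegative vector satisfying (\ref{eq:cover}). In Section~\ref{sec:ratio} we insert the choices of Algorithm~\ref{alg} and average over the trees.

\subsection{The parity correction vector}\label{sec:parity}

\begin{lemma}\label{lem:parity}
The vector $y:=\frac1{17}(8x^*+v+F+2D)$ satisfies $(c+r)(J)\le(c+r)(y)$.
\end{lemma}
\begin{proof}
By the theorem of Edmonds and Johnson, it suffices to show $17y(Q)\ge17$ for each cut $Q=\delta(U)$ with $|U\cap(T_F\tr)|$ odd. The multigraph $F+2D$ contains $S$, so it meets $Q$. If $Q$ is not narrow, this gives $17y(Q)\ge16+1$. If $Q$ is narrow, then $(F+2D)(Q)$ is even by (\ref{eq:par}), hence at least $2$, and (\ref{eq:cover}) gives $17y(Q)\ge15+2$.
\end{proof}

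\subsection{Reconnection}\label{sec:rec}

Exchanging the order of summation in the definition of $r$, we have for every vector $u$
\begin{equation}\label{eq:r}
r(u)=2\sum_{f\in D}u(C_f)\,c(f)-2\mu(u).
\end{equation}

\begin{lemma}[\cite{SvZ,Tra}]\label{lem:rec}
We have $\;2c(R)\le r(J)\;$ and $\;r(x^*)\le2\sum_{f\in D}\bigl(1-z(C_f)\bigr)c(f)$.
\end{lemma}
\begin{proof}
For each $e\in J$ take all edges of $D\cap P_e$ except a most expensive one, and let $R'$ be the union of these sets. Then $2c(R')\le r(J)$. Let $f\in D$. The narrow cut $C_f$ misses $F$, so by (\ref{eq:par}) it contains some $e\in J$, and $f\in P_e$. Either $f\in R'$, or $f$ is the edge omitted for $e$, in which case $P_e-f+e$ joins the ends of $f$ within $F+J+R'$. Hence $F+J+R'$ is connected, and $c(R)\le c(R')$.

For the second inequality, note that $\mu$ equals $c$ on $D$ and $0$ on $F$. So $\mu(e)\ge\mu(f)$ whenever $f\in P_e$, which says that $S$ is a minimum spanning tree for the costs $\mu$. Therefore $\mu(x^*)\ge\mu(S)=c(D)$. Now apply (\ref{eq:r}) to $x^*$, using $x^*(C_f)=2-z(C_f)$.
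\end{proof}

\begin{corollary}\label{cor:one}
$\displaystyle 17\,c(\Tour(S,D))\le 18c(S)+8c(x^*)+c(v)+r(v)-16\sum_{f\in D}z(C_f)\,c(f)$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:parity} and~\ref{lem:rec}, the tour costs at most $c(F)+(c+r)(y)$. Since $r$ vanishes on $S$, and $18F+2D=18S-16D$, seventeen times this amount is
\[
18c(S)-16c(D)+8c(x^*)+c(v)+r(v)+8r(x^*).
\]
Insert the bound on $r(x^*)$ from Lemma~\ref{lem:rec}.
\end{proof}

\subsection{Ratio}\label{sec:ratio}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} finds, in strongly polynomial time, a solution to the $s-t$ path TSP of cost at most $\left(\frac32+\frac1{34}\right)\lin$. In particular, the integrality gap of the subtour elimination LP is at most $\frac32+\frac1{34}$.
\end{theorem}
\begin{proof}
We show that the deletions save, on average, at least the cost of the supplement.

\smallskip\noindent{\bf One tree:}
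Let $S\in\Sscr$ and $D=D_S$. For $e\in K_S$ we have $Q_e=C_{f_e}$, so the edges $f_e$ are distinct. Also $e\in C_{f_e}$, so $\mu(e)\ge c(f_e)$, and hence $\mu(v)\ge\sum_{e\in K_S}v(e)c(f_e)$. By (\ref{eq:r}) and Lemma~\ref{lem:greedy},
\[
r(v)\le2\sum_{e\in K_S}\bigl(8z(Q_e)-1-v(e)\bigr)c(f_e).
\]
When this is substituted in Corollary~\ref{cor:one}, the deficits cancel. Since $c(f_e)\ge c(e)$, we are left with
\begin{equation}\label{eq:one}
17\,c(\Tour(S,D_S))\le18c(S)+8c(x^*)+c(v)-2\sum_{e\in K_S}\bigl(1+v(e)\bigr)c(e).
\end{equation}

\smallskip\noindent{\bf Total:}
By Lemmas~\ref{lem:lonely} and~\ref{lem:greedy}, a key edge $e$ belongs to $K_S$ for trees of total coefficient at least
\[
z(Q_e)=\frac{1+v(Q_e)}8\ge\frac{1+v(e)}8 .
\]
As $v$ is supported on $K$, averaging (\ref{eq:one}) gives
\[
17\sum_{S\in\Sscr}\lambda_S\,c(\Tour(S,D_S))\le26\,c(x^*)+\sum_{e\in K}\Bigl(v(e)-\frac{(1+v(e))^2}{4}\Bigr)c(e)\le26\,c(x^*).
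\]
The cheapest tour costs no more than the average, and $\frac{26}{17}=\frac32+\frac1{34}$.
\end{proof}

The proof used only two properties of $x^*$: it dominates a convex combination of spanning trees, and its narrow cuts satisfy (\ref{eq:par}). Both hold more generally. Given a connected graph with costs $c\ge0$ and a node set $T$ of even size, a \emph{$T$-tour} is a connected spanning multisubgraph whose set of odd-degree nodes is $T$. The standard relaxation minimizes $c(x)$ over all $x\ge0$ that give value at least $2$ to each cut $\delta(U)$ with $|U\cap T|$ even, and value at least $k-1$ to the edges between the classes of each partition of $V$ into $k$ sets.

\begin{corollary}\label{cor:T}
A $T$-tour of cost at most $\frac{26}{17}$ times the optimum of this relaxation can be found in polynomial time.
\end{corollary}
\begin{proof}
An optimal solution $x^*$ and a convex combination of spanning trees dominated by it can be computed in polynomial time; see~\cite[Section~2]{Tra}. Every narrow cut $\delta(U)$ has $|U\cap T|$ odd, so (\ref{eq:par}) holds with $T$ in place of $\{s,t\}$. With this replacement, the algorithm and its analysis apply word for word.
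\end{proof}

\section{The Layered Trees of BOMD}\label{sec:layers}

We now return to paths, and show that Corollary~\ref{cor:one} also gives the bound for the trees and deleted edges chosen in~\cite{SvZ}. In this section, cuts and edge sets are taken in the complete graph on $V$.

The narrow cuts form a chain~\cite{AKS}. Indeed, if $\delta(U)$ and $\delta(U')$ are narrow, $s\in U\cap U'$, and neither set contains the other, then $4>x^*(\delta(U))+x^*(\delta(U'))\ge x^*(\delta(U\setminus U'))+x^*(\delta(U'\setminus U))\ge4$, which is absurd.

For $0<\sigma\le1$ let $\Qscr_\sigma:=\{Q:z(Q)\ge\sigma\}$. These cuts slice $V$ into a sequence of \emph{levels}, from $\{s\}$ to $\{t\}$. Call a forest \emph{$\sigma$-independent} if none of its edges lies in two cuts of $\Qscr_\sigma$, and no cut of $\Qscr_\sigma$ contains two of its edges. This defines a matroid~\cite{SvZ}: the direct sum of a graphic matroid for each level and a matroid of rank one for each pair of consecutive levels, all remaining edges being loops. Let $\rho_\sigma$ be its rank function, and let $\rho\ge\rho_\sigma$ be the rank function of the graphic matroid on $V$.

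The next lemma is the Gottschalk--Vygen theorem in terms of ranks. Properties (i)--(iii) in its proof parallel those used in~\cite{SSTvZ}. Here they come from one application of submodularity, which replaces the peeling of layers and the matroid partition theorem.

\begin{lemma}\label{lem:rank}
Every edge set $X$ satisfies $\int_0^1\rho_\sigma(X)\,d\sigma\ge x^*(X)$.
\end{lemma}
\begin{proof}
Put $\varphi_\tau(X):=\int_0^\tau\rho_\sigma(X)\,d\sigma+(1-\tau)\rho(X)-x^*(X)$. Then $\varphi_0\ge0$, as $x^*$ is a convex combination of trees. Take the largest $\tau\in[0,1]$ with $\varphi_\tau\ge0$, and suppose $\tau<1$. Fix $\sigma>\tau$ with $\Qscr_\sigma=\{Q:z(Q)>\tau\}$. By the maximality of $\tau$, some $X$ has $\varphi_\tau(X)=0$ and $\rho_\sigma(X)<\rho(X)$.

Let $Y$ be any edge set with $\rho(Y)-x^*(Y)<1-\tau$, so that $\varphi_\tau(Y)<1-\tau$. Consider the nonnegative integer $\Delta:=\rho(X)+\rho(Y)-\rho(X\cup Y)-\rho(X\cap Y)$. Rank functions are submodular, so
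\[
0\le\varphi_\tau(X\cup Y)+\varphi_\tau(X\cap Y)\le\varphi_\tau(X)+\varphi_\tau(Y)-(1-\tau)\Delta<(1-\tau)(1-\Delta).
\]
Hence $\Delta=0$. We apply this to three kinds of sets $Y$, recalling that $x^*(Q)<2-\tau$ for $Q\in\Qscr_\sigma$.

\begin{enumerate}
\item[(i)] Let $Y=\binom A2$, where $A$ is a level or the union of two consecutive levels. On each side, $A$ either is bounded by a cut of $\Qscr_\sigma$ or contains $s$ or $t$. So (\ref{eq:deg}) gives $\rho(Y)-x^*(Y)<1-\tau$. Here $\Delta=0$ says that $(A,X\cap Y)$ has as many components as there are components of $(V,X)$ meeting $A$. Thus \emph{each component of $(V,X)$ that meets $A$ induces a connected graph on its nodes in $A$.}

\item[(ii)] Let $Y=\binom V2\setminus Q$, where $Q\in\Qscr_\sigma$. Then $\rho(Y)=n-2$ and $\rho(Y)-x^*(Y)=x^*(Q)-1<1-\tau$. Here $\Delta=0$ gives $\rho(X\setminus Q)\ge\rho(X)-1$. Thus \emph{at most one component of $(V,X)$ has edges in $Q$.}

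\item[(iii)] Let $Y=\binom V2\setminus(Q\cap Q')$, where $Q,Q'\in\Qscr_\sigma$ enclose a single level $L$. Then $\rho(Y)=n-1$ and $\rho(Y)-x^*(Y)=x^*(Q\cap Q')=\frac12\bigl(x^*(Q)+x^*(Q')-x^*(\delta(L))\bigr)<1-\tau$. Here $\Delta=0$ gives $\rho(X\cap Y)=\rho(X)$. Thus \emph{a component of $(V,X)$ with nodes on both sides of $L$ meets $L$.}
\end{enumerate}

By (i) and (iii), each component of $(V,X)$ has a spanning tree made of a tree in each level it meets and single edges between consecutive levels. By (ii), the union of these trees is $\sigma$-independent. So $\rho_\sigma(X)=\rho(X)$, a contradiction.
\end{proof}

Let $S_\sigma$ be a cheapest maximal $\sigma$-independent subset of $E$, with one choice for each of the finitely many families $\Qscr_\sigma$. Each family occurs on an interval of positive length, so Lemma~\ref{lem:rank} with $X=E$ shows that every $S_\sigma$ is a spanning tree. Its edge $e^Q_\sigma$ in $Q\in\Qscr_\sigma$ is a cheapest edge of $E\cap Q$ lying in no other cut of $\Qscr_\sigma$. With $D_\sigma:=\{e_\sigma^Q:Q\in\Qscr_\sigma\}$, the BOMD algorithm of~\cite{SvZ} returns the cheapest of the tours $\Tour(S_\sigma,D_\sigma)$.

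\begin{theorem}[\cite{SvZ}]\label{thm:bomd}
The tour returned by BOMD also costs at most $\left(\frac32+\frac1{34}\right)\lin$.
\end{theorem}
\begin{proof}
We integrate Corollary~\ref{cor:one} over $\sigma\in(0,1]$.

\smallskip\noindent{\bf Trees:}
Let $E_\theta:=\{e\in E:c(e)\le\theta\}$. A cheapest basis has $\rho_\sigma(E_\theta)$ edges in $E_\theta$, so $c(S_\sigma)=\int_0^\infty(n-1-\rho_\sigma(E_\theta))\,d\theta$. Also $c(x^*)=\int_0^\infty(n-1-x^*(E_\theta))\,d\theta$. Lemma~\ref{lem:rank} therefore gives $\int_0^1c(S_\sigma)\,d\sigma\le c(x^*)$.

\smallskip\noindent{\bf Supplement:}
For $S_\sigma$ use $v_\sigma:=\sum_{Q\text{ narrow}}\max\{0,8z(Q)-1\}\;e^Q_{\min\{\sigma,z(Q)\}}$, which satisfies (\ref{eq:cover}). Each edge in this sum lies in at most one cut of $\Qscr_\sigma$, so $r(v_\sigma)=0$.

\smallskip\noindent{\bf Total:}
Fix a narrow cut $Q$, and write $z:=z(Q)$, $a:=\max\{0,8z-1\}$ and $w:=c(e^Q_z)$. For $\sigma\le z$ we have $\Qscr_\sigma\supseteq\Qscr_z$, so $c(e_\sigma^Q)\ge w$. Since $a\le16z$, the contribution of $Q$ to the integral of the last three terms of Corollary~\ref{cor:one} is
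\[
\int_0^z(a-16z)\,c(e^Q_\sigma)\,d\sigma+(1-z)aw\le(a-16z^2)\,w\le0,
\]
where the last step is $(4z-1)^2\ge0$. Hence $17\int_0^1c(\Tour(S_\sigma,D_\sigma))\,d\sigma\le26\,c(x^*)$.
\end{proof}

\bigskip\noindent{\bf Conclusion: }
The ratio $3/2+1/34$ requires no special spanning trees, provided that the deleted edges are chosen with the repair of the narrow cuts in view. The refinements in~\cite{TV,Zho} do use the order of the layers, and our argument does not recover their slightly smaller constants. Whether the integrality gap is $3/2$ remains open, both for paths and for $T$-tours.

\begin{thebibliography}{99}\small

\bibitem{AKS} H.-C. An, R. Kleinberg and D. B. Shmoys. Improving Christofides' algorithm for the $s$-$t$ path TSP. \emph{J. ACM} 62(5), Article 34, 2015.

\bibitem{Chr} N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Report 388, Graduate School of Industrial Administration, Carnegie Mellon University, 1976.

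\bibitem{Cun} W. H. Cunningham. Testing membership in matroid polyhedra. \emph{J. Combin. Theory Ser. B} 36:161--188, 1984.

\bibitem{Edm} J. Edmonds. Matroids and the greedy algorithm. \emph{Math. Programming} 1:127--136, 1971.

\bibitem{EJ} J. Edmonds and E. L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Math. Programming} 5:88--124, 1973.

\bibitem{FT} A. Frank and \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7:49--65, 1987.

\bibitem{Gao} Z. Gao. An LP-based $\frac32$-approximation algorithm for the $s$-$t$ path graph traveling salesman problem. \emph{Oper. Res. Lett.} 41:615--617, 2013.

\bibitem{GV} C. Gottschalk and J. Vygen. Better $s$-$t$-tours by Gao trees. \emph{Math. Programming} 172:191--207, 2018.

\bibitem{Hoo} J. A. Hoogeveen. Analysis of Christofides' heuristic: some paths are more difficult than cycles. \emph{Oper. Res. Lett.} 10:291--295, 1991.

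\bibitem{SSTvZ} F. Schalekamp, A. Seb\H{o}, V. Traub and A. van Zuylen. Layers and matroids for the traveling salesman's paths. \emph{Oper. Res. Lett.} 46, 2018. arXiv:1703.07170.

\bibitem{Sch} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Seb} A. Seb\H{o}. Eight-fifth approximation for the path TSP. \emph{Proc. IPCO}, 362--374, 2013.

\bibitem{SvZ} A. Seb\H{o} and A. van Zuylen. The salesman's improved paths: $3/2+1/34$ integrality gap and approximation ratio. arXiv:1604.02486. Preliminary version in FOCS 2016.

\bibitem{Ser} A. I. Serdyukov. On some extremal walks in graphs (in Russian). \emph{Upravlyaemye Sistemy} 17:76--79, 1978.

\bibitem{Tra} V. Traub. Improving on Best-of-Many-Christofides for $T$-tours. \emph{Oper. Res. Lett.} 48:798--804, 2020. arXiv:2009.09743.

\bibitem{TV} V. Traub and J. Vygen. An improved upper bound on the integrality ratio for the $s$-$t$-path TSP. \emph{Oper. Res. Lett.} 47, 2019. arXiv:1808.10734.

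\bibitem{TV32} V. Traub and J. Vygen. Approaching $\frac32$ for the $s$-$t$-path TSP. \emph{J. ACM} 66(2), 2019. arXiv:1707.03992.

\bibitem{Vyg} J. Vygen. Reassembling trees for the traveling salesman. \emph{SIAM J. Discrete Math.} 30:875--894, 2016.

\bibitem{Wol} L. A. Wolsey. Heuristic analysis, linear programming and branch and bound. \emph{Math. Programming Study} 13:121--134, 1980.

\bibitem{Zen} R. Zenklusen. A 1.5-approximation for path TSP. \emph{Proc. SODA}, 2019. arXiv:1805.04131.

\bibitem{Zho} X. Zhong. Slightly improved upper bound on the integrality ratio for the $s-t$ path TSP. \emph{Oper. Res. Lett.} 48, 2020. arXiv:2004.07217.

\end{thebibliography}

\end{document}
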